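\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\rank}{rank}

\title{An Elementary Proof of the Dichotomy for Irredundant\\ Generating Sets in Lie Groups}
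\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen and Vigdorovich proved that irredundant topological generating sets of a connected Lie group $G$ have polynomially bounded size if $G$ is amenable, and that Nielsen irredundant ones can be arbitrarily large otherwise. We give a short, self-contained proof, with the explicit bound $5(\dim G)^2$ in the amenable case.

Both halves rest on one density criterion, which follows from the Zassenhaus commutator estimate. For amenable groups it is combined with the pigeonhole principle. For non-amenable groups it is combined with Whitehead's lemma and an explicit family of non-negative $2\times2$ matrices.
\end{abstract}

\section{Introduction}

Let $G$ be a connected Lie group. Throughout, a subset \emph{generates} $G$ if the abstract subgroup it generates is dense, and a generating set is \emph{irredundant} if none of its proper subsets generates. The \emph{redundancy rank} $m(G)$ is the supremum of the sizes of the finite irredundant generating sets.

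Now view an $n$-tuple in $G$ as a homomorphism $\rho\colon F_n\to G$ from the free group. A generating tuple is \emph{Nielsen irredundant} if every tuple in its $\Aut(F_n)$-orbit is irredundant, that is, if no proper free factor of $F_n$ has dense image. The supremum of the lengths of such tuples is the \emph{Nielsen redundancy rank} $\mu(G)$. Thus $\mu(G)\le m(G)$.

We prove the following.

\begin{thm}\label{thm:main}
Let $G$ be a connected Lie group.
\begin{enumerate}
\item\label{it:am} If $G$ is amenable, then $\mu(G)\le m(G)\le5(\dim G)^2$.
\item\label{it:nonam} If $G$ is not amenable, then $\mu(G)=m(G)=\infty$. In fact, $G$ has a Nielsen irredundant generating $n$-tuple for every even $n\ge(\dim G)^2$.
\end{enumerate}
\end{thm}

The dichotomy, with a bound of the form $a(\dim G)^b$, is the main theorem of Cohen and Vigdorovich \cite[Theorem 1.1]{CV26}. They obtain (\ref{it:am}) from specialisation, strong approximation, Harper's bound for finite groups \cite{Har}, and the structure theory of Abels and Noskov \cite{AN}. They obtain (\ref{it:nonam}) from Minsky's primitive-stable representations \cite{Min}, the higher rank theory of these and of Anosov representations \cite{KK}, and a Gasch\"utz lemma for Lie groups \cite{CV24}. None of these results is used here. (The route through finite groups also links the problem to the Wiegold conjecture, about which we say nothing.)

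Our main tool is a test for density. Write $\fg$ for the Lie algebra of $G$ and $\fr$ for its solvable radical. The group $G$ has two natural quotients: the adjoint group $S(G)$ of $\fg/\fr$, and the abelianisation $A(G)=G/\overline{[G,G]}$.

\begin{thm}\label{thm:criterion}
A subgroup $\Gamma$ of a connected Lie group $G$ is dense if and only if $\Ad(\Gamma)$ and $\Ad(G)$ have the same linear span in $\End(\fg)$, and the images of $\Gamma$ in $S(G)$ and in $A(G)$ are dense.
\end{thm}

When $G$ is amenable, each of the three conditions is secured by a bounded number of the given generators. When $G$ is not amenable, we construct an open set of representations into $S(G)$ that are discrete on all proper free factors, one of which has a non-trivial kernel. A generic perturbation of that one passes the test.

Several of the ideas have a history. For simple groups, the linear span of $\Ad(\Gamma)$ is used to detect density by Gelander and Minsky \cite{GM}. Producing dense subgroups from elements near the identity goes back to Kuranishi \cite{Kur}; see also \cite{BG}, and \cite{CV24} for the use of word maps to find such elements. The rescaling in the proof of Theorem \ref{thm:criterion} is modelled on the proof of the Zassenhaus--Auslander theorem \cite[Chapter VIII]{Rag}. Our treatment of compact groups adapts the Bieberbach--Frobenius proof of Jordan's theorem. The closest work here is that of Cantat, Dupont and Martin-Baillon \cite{CDM}, who bound $\mu$ for compact groups using Jordan's theorem and chains of subgroups. The idea of applying Whitehead's lemma to a surface with one cusp is Minsky's \cite{Min}, and that of carrying the example into $G$ along a copy of $\SL_2(\R)$ is from \cite{CV26}. We replace the stability theory behind those arguments by a single invariant cone, a standard device for matrix products (compare \cite{BoG,KTZ}).

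Besides textbook Lie theory and Kronecker's theorem, we quote two classical facts. A connected Lie group $G$ is amenable if and only if it is compact modulo its radical, equivalently if $S(G)$ is compact \cite{Ric}. A non-solvable connected Lie group contains free subgroups of every finite rank \cite{Eps}.

\section{Dense Subgroups}

\subsection{Spanning Sets and Small Elements}

In this section $G$ is any connected Lie group.

\begin{defn}
A subset $B\subset G$ is \emph{spanning} if $\Ad(B)$ and $\Ad(G)$ have the same linear span in $\End(\fg)$.
\end{defn}

Dense subsets are spanning, and a spanning set remains spanning in every quotient of $G$. If $B$ is spanning, a subspace invariant under $\Ad(B)$ is invariant under $\Ad(G)$, and an operator commuting with $\Ad(B)$ commutes with $\Ad(G)$. Therefore:
\begin{itemize}
\item[(S1)] The identity component of a closed spanning subgroup is normal in $G$.
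\item[(S2)] If $G$ is centre-free, then only the identity commutes with a spanning set.
\end{itemize}

\begin{lem}\label{lem:span}
If the subgroup $\langle X\rangle$ is spanning, then so is $\langle Y\rangle$ for some $Y\subset X$ with $|Y|\le(\dim G)^2$.
\end{lem}

\begin{proof}
The span of $\Ad\langle Y\rangle$ is a unital subalgebra of $\End(\fg)$, so it contains the inverses of its invertible elements. If $\langle Y\rangle$ is not spanning, this subalgebra must therefore miss $\Ad(x)$ for some $x\in X$, and adding $x$ to $Y$ raises its dimension. Start from $Y=\varnothing$ and repeat.
\end{proof}

Next is the Zassenhaus estimate. Norms of linear maps are always operator norms.

\begin{lem}\label{lem:zas}
Let $V$ be a Euclidean space and $\Gamma<\GL(V)$ a non-trivial discrete subgroup. Then some $z\in\Gamma\setminus\{1\}$ commutes with every $\gamma\in\Gamma$ satisfying $\|\gamma-1\|\le\frac14$.
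\end{lem}

\begin{proof}
There are finitely many such $\gamma$, and we may assume that one of them is non-trivial. Let $z$ be a non-trivial one closest to $1$. For each such $\gamma$,
\[
\|\gamma z\gamma^{-1}z^{-1}-1\|
=\bigl\|\bigl((\gamma-1)(z-1)-(z-1)(\gamma-1)\bigr)\gamma^{-1}z^{-1}\bigr\|
\le2\cdot\tfrac14\cdot\bigl(\tfrac43\bigr)^2\|z-1\|<\|z-1\|,
\]
so the commutator is trivial.
\end{proof}

\subsection{Semisimple Groups}

A centre-free connected semisimple Lie group $S$ is the direct product of its simple factors. We identify it with the closed subgroup $\Aut(\fs)^0$ of $\GL(\fs)$, and fix any Euclidean norm on $\fs$.

\begin{lem}\label{lem:ss}
Let $B\subset S$ be a spanning set containing $1$, and let $u\in S$ be non-trivial in every simple factor. If $\|bub^{-1}-1\|\le\frac14$ for all $b\in B$, then $B\cup\{u\}$ generates $S$.
\end{lem}

\begin{proof}
Let $H$ be the closure of $\langle B,u\rangle$. By (S1), $H^0$ is a product of simple factors. Restricting all operators to the Lie algebra of the remaining factors preserves the hypotheses and replaces $H$ by $H/H^0$. So it suffices to reach a contradiction when $H$ is discrete and $S\ne1$.

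Define $D=\log u$ by the power series. Since $\|u\otimes u-1\|\le\frac9{16}$, the series also gives $\log(u\otimes u)=D\otimes1+1\otimes D$. The bracket $\fs\otimes\fs\to\fs$ intertwines $u\otimes u$ with $u$, hence intertwines their logarithms. Thus $D$ is a derivation, and $D=\ad\xi$ for some $\xi\in\fs$. By the assumption on $u$, the vector $\xi$ lies in no proper ideal.

Let $z\in H\setminus\{1\}$ be given by Lemma \ref{lem:zas}. For $b\in B$ it commutes with $\log(bub^{-1})=\ad(b\xi)$, so it fixes $b\xi$. As $B$ is spanning, the vectors $b\xi$ span an ideal containing $\xi$, which must be $\fs$. Hence $z=1$, a contradiction.
\end{proof}

\subsection{General Groups}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The conditions are clearly necessary. Assume they hold, and let $H=\overline\Gamma$. They pass to every quotient of $G$, so by induction on the dimension we may assume that $HN$ is dense for every closed normal subgroup $N$ of positive dimension.

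\emph{Reductions.} Let $Z$ be the centre of $G$. If $HZ$ is dense, then $H$ is normal and $G/H$ is abelian, so $H=G$ by the condition on $A(G)$. It is thus enough to treat $G/Z$. This group either has smaller dimension or, when $Z$ is discrete, is centre-free. So we may assume $G$ is centre-free. If $G$ is semisimple, then $G=S(G)$ and we are done. If $H^0\neq1$, then by (S1) we may take $N=H^0$, and again we are done.

In the remaining case $H$ is discrete, and $G$ has a non-trivial closed connected abelian normal subgroup $N$, with Lie algebra $\fn$. The subgroup $HN$ is dense, and $H\ne1$ by (S2). We show that this is impossible.

\emph{The group $\Ad(H)$ is discrete in $\GL(\fg)$.} Suppose $h_j\in H$ and $\Ad(h_j)\to1$. Every $b\in G$ is a product of exponentials, so $h_jbh_j^{-1}\to b$. As $H$ is discrete, for large $j$ the element $h_j$ commutes with a given finite spanning subset of $H$. Then $h_j=1$ by (S2).

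\emph{The group $H$ is generated by elements that are small on $\fn$ and on $\fg/\fn$.} Fix a Euclidean norm on $\fg$. Let $U$ be the set of $g\in G$ for which $\Ad(g)-1$ induces operators of norm less than $\frac18$ on both $\fn$ and $\fg/\fn$. It is an open neighbourhood of $1$, and $UN=U$ because $N$ acts trivially on both spaces. Put $H_1=\langle H\cap U\rangle$. The subgroup $H_1N$ contains $HN\cap U$, which is dense in $U$, so $H_1N$ is dense in $G$. For $h\in H$, the open set $hU$ therefore meets $H_1N$, and hence meets $H_1$. This gives $h\in H_1$. So $H=\langle H\cap U\rangle$.

\emph{Rescaling.} By Lemma \ref{lem:span}, there is a finite $Y\subset H\cap U$ with $\langle Y\rangle$ spanning. For $y\in Y$, the operator $\Ad(y)-1$ is block upper triangular with respect to $\fn\oplus\fn^\perp$, with diagonal blocks of norm less than $\frac18$. Multiply the norm on $\fn$ by $\varepsilon>0$. This leaves the norms of the diagonal blocks unchanged and multiplies that of the corner block by $\varepsilon$. For small $\varepsilon$ we get $\|\Ad(y)-1\|\le\frac14$ for all $y\in Y$. Since $\Ad$ is injective, Lemma \ref{lem:zas} yields a non-trivial element of $H$ commuting with $\langle Y\rangle$. This contradicts (S2).
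\end{proof}

\section{Amenable Lie Groups}

We first deal with the two kinds of quotient in Theorem \ref{thm:criterion}. The abelian case is contained in \cite{CV24}; we include the short argument.

\begin{lem}\label{lem:abelian}
Every finite generating set $X$ of a connected abelian Lie group $A$ has a generating subset of size at most $2\dim A$.
\end{lem}

\begin{proof}
Write $A=\R^a/\Pi$ with $\Pi$ discrete. The lifts of $X$ together with $\Pi$ span $\R^a$. So we can choose at most $a$ elements of $X$ such that the quotient of $A$ by the closed subgroup they generate is a torus. If this torus is non-trivial, some element of the finite set $X$ has infinite order in it. Adding this element to those chosen lowers the dimension of the torus, which can happen at most $a$ times.
\end{proof}

\begin{lem}\label{lem:compact}
Let $S$ be a centre-free connected compact simple Lie group of dimension $s$, and let $X$ generate $S$. There is $Y\subset X$ with $|Y|\le4s^2$ such that every spanning subgroup containing $Y$ is dense.
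\end{lem}

\begin{proof}
As long as $\langle Y\rangle$ is finite, we can add an element of $X$ lying outside it, which at least doubles its order. After at most $4s^2$ steps, $\langle Y\rangle$ has at least $16^{s^2}$ elements.

Use an $S$-invariant Euclidean norm on $\fs$. The balls of radius $\frac18$ in $\End(\fs)$ around the elements of $\langle Y\rangle$ lie in the ball of radius $\frac98$ around $0$. Comparing volumes, at most $9^{s^2}$ of them can be pairwise disjoint. Hence $\|\gamma-\gamma'\|\le\frac14$ for some distinct $\gamma,\gamma'\in\langle Y\rangle$. The element $u=\gamma^{-1}\gamma'$ is non-trivial, and all its conjugates lie within $\frac14$ of $1$. Apply Lemma \ref{lem:ss}, with $B$ the given spanning subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{it:am})]
Let $X$ be a finite generating set of $G$, and put $d=\dim G$ and $a=\dim A(G)$. The simple factors $S_i$ of $S(G)$ are compact; let $s_i$ be their dimensions. Apply Lemma \ref{lem:span} in $G$, Lemma \ref{lem:abelian} in $A(G)$, and Lemma \ref{lem:compact} in each $S_i$. Let $Y\subset X$ consist of all the elements so selected. Since $a+\sum_is_i\le d$,
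\[
|Y|\le d^2+2a+4\sum_is_i^2\le5d^2.
\]
The subgroup $\langle Y\rangle$ is spanning, and has dense image in $A(G)$ and in each $S_i$. The closure of its image in $S(G)$ is compact, so it projects onto each $S_i$. By (S1) the Lie algebra of this closure is an ideal, so the closure is all of $S(G)$. By Theorem \ref{thm:criterion}, $Y$ generates $G$. If $X$ is irredundant, then $X=Y$.
\end{proof}

\section{Non-Amenable Lie Groups}

Fix an even $n\ge2$ and a basis $x_0,\dots,x_{n-1}$ of $F_n$. The second half of the dichotomy comes from the following statement.

\begin{thm}\label{thm:open}
Let $S$ be a non-compact centre-free connected semisimple Lie group. There is an open set $\mathcal U\subset\Hom(F_n,S)$ such that:
\begin{enumerate}
\item\label{it:disc} every $\rho\in\mathcal U$ maps every proper free factor of $F_n$ onto a discrete subgroup;
\item\label{it:ker} some $\rho_1\in\mathcal U$ is not injective.
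\end{enumerate}
\end{thm}

We deduce the main theorem first.

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{it:nonam})]
Let $n\ge(\dim G)^2$ be even. The group $S=S(G)$ is non-compact. Take $\mathcal U$ and $\rho_1$ from Theorem \ref{thm:open}, and fix $1\ne u\in\ker\rho_1$. For $\rho\in\Hom(F_n,G)=G^n$, write $\bar\rho$ for its projection to $S$. Almost every $\rho$ has the following properties.
\begin{itemize}
\item[(a)] \emph{The set $\{\rho(x_0),\dots,\rho(x_{n-1})\}$ is spanning.} As $n\ge\dim\End(\fg)$, this holds for some $\rho$. So it holds outside the zero set of a non-zero analytic function on $G^n$, namely a suitable minor.
\item[(b)] \emph{The image of $\rho(F_n)$ in $A(G)$ is dense.} Indeed $n>a=\dim A(G)$, and by Kronecker's theorem almost every $(a+1)$-tuple generates the universal cover $\R^a$ of $A(G)$.
\item[(c)] \emph{The element $\bar\rho(u)$ is non-trivial in every simple factor of $S$.} Each factor contains a copy of $F_n$, so this too fails only on a finite union of zero sets of non-zero analytic functions.
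\end{itemize}
The conditions
\[
\bar\rho\in\mathcal U,\qquad\|\bar\rho(xux^{-1})-1\|<\tfrac14\quad\text{for all }x\in\{1,x_0,\dots,x_{n-1}\}
\]
define an open subset of $G^n$. It is non-empty, as it contains every lift of $\rho_1$. Choose $\rho$ in it satisfying (a)--(c). By Lemma \ref{lem:ss}, $\bar\rho(F_n)$ is dense in $S$, and so by Theorem \ref{thm:criterion}, $\rho(F_n)$ is dense in $G$. A proper free factor has discrete image in $S$, so its image in $G$ is not dense. Thus $\rho$ is Nielsen irredundant, and $m(G)\ge\mu(G)\ge n$.
\end{proof}

\subsection{Whitehead's Lemma}

Let $w\ne1$ be cyclically reduced. Its \emph{Whitehead graph} $\Wh(w)$ has the $2n$ letters $x_i^{\pm1}$ as vertices, with an edge $\{x^{-1},y\}$ whenever $xy$ is a two-letter subword of $www\cdots$. We need a form of the cut vertex lemma of Whitehead \cite{Whi,Sta}. The proof below is close to that of Dicks \cite{Dic}.

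\begin{lem}\label{lem:wh}
If $w$ lies in a proper free factor, then no cycle in $\Wh(w)$ passes through all $2n$ vertices.
\end{lem}

\begin{proof}
Choose a basis $y_1,\dots,y_n$ with $w\in\langle y_1,\dots,y_{n-1}\rangle$. Removing the edge $\{1,y_n\}$ from the Cayley tree of this basis splits $F_n$ into two infinite sets, which we colour red and blue. For fixed $h$, the colours of $g$ and $gh$ differ for only finitely many $g$, and for $h=w$ they never differ. So in the Cayley tree of the basis $(x_i)$, only finitely many edges join different colours. Each end of this tree thus inherits a colour, and both colours occur.

Call a vertex $v$ \emph{mixed} if ends of both colours lie beyond $v$, as seen from $1$. The vertex $1$ is mixed, and only finitely many vertices are. Let $v$ be a mixed vertex farthest from $1$. For every letter $x$, with at most one exception, $vx$ is farther from $1$ than $v$. The ends beyond $vx$ then have a single colour, which we give to $x$. Both colours are used.

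An edge $\{x^{-1},y\}$ of $\Wh(w)$ gives a translate of the axis of $w$ passing through $vx^{-1}$, $v$ and $vy$. Its ends are the limits of $gw^k$ as $k\to\pm\infty$, for some $g$, so they have the same colour. Hence no edge joins a red letter to a blue one. So $\Wh(w)$ becomes disconnected after deleting at most one vertex, which rules out a cycle through all the vertices.
\end{proof}

\subsection{Positive Matrices}

\begin{lem}\label{lem:cone}
Let $\pi\colon\SL_2(\R)\to\GL(V)$ be a finite-dimensional real representation whose highest weight $k$ is positive and has multiplicity one. Let $\mathcal P\subset\SL_2(\R)$ be a finite set whose elements have positive entries in some fixed basis of $\R^2$. Then there are $L\ge2$, $c>0$ and an open set $W\subset\End(V)$ such that $\pi(P_1\cdots P_L)\in W$ for all $P_i\in\mathcal P$, and
\[
\|E_1\cdots E_p\|\ge c\,2^p\qquad\text{for all }p\ge1\text{ and }E_1,\dots,E_p\in W.
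\]
\end{lem}

\begin{proof}
Let $\beta$ and $\beta'$ be the smallest and largest entries occurring in $\mathcal P$. Let $\alpha>1$ be the largest entry of $Q=P_1\cdots P_L$. Expanding the first and last factors shows that every entry of $Q$ is at least $\delta\alpha$, where $\delta=(\beta/\beta')^2$. Each $P_i$ has determinant one, so it multiplies the product of the two coordinates of a positive vector by at least $1+2\beta^2$. Hence $\alpha\to\infty$ uniformly as $L\to\infty$.

Write $V=\Sym^k\R^2\oplus V'$, where $V'$ is a sum of representations $\Sym^j\R^2$ with $j<k$. In the monomial basis of $\Sym^j\R^2$, the entries of $\Sym^jQ$ are non-zero homogeneous polynomials of degree $j$ in the entries of $Q$, with non-negative integer coefficients. So the entries of $\Sym^kQ$ are at least $(\delta\alpha)^k$, while $\|\pi(Q)|_{V'}\|\le K\alpha^{k-1}$ for a constant $K$. Fix $L$ so large that always $(\delta\alpha)^k>\max(2,K\alpha^{k-1})$.

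For $(v,v')\in V$, let $\varphi(v,v')$ be the sum of the monomial coordinates of $v$. Consider the cone
\[
C=\{(v,v'):v\text{ has non-negative coordinates and }|v'|\le\varphi(v,v')\}.
\]
Let $W$ be the set of operators that map the compact set $C\cap\{\varphi=1\}$ into the open set $\operatorname{int}(C)\cap\{\varphi>2\}$. Then $W$ is open, and by the choice of $L$ it contains every $\pi(Q)$. Each element of $W$ preserves $C$ and at least doubles $\varphi$ on it, which gives the estimate.
\end{proof}

\subsection{The Construction}

Geometrically, we start from the group that pairs opposite sides of a regular ideal $2n$-gon, and then turn the single cusp of the quotient surface into a cone point. Only the matrices are needed.

\begin{proof}[Proof of Theorem \ref{thm:open}]
\emph{Representations into $\SL_2(\R)$.} Define $x_a$ for all $a\in\Z$ by the rule $x_{a+n}=x_a^{-1}$. Put $\theta=\pi/4n$, let $r$ be the rotation of $\R^2$ through $2\theta$, and let $t_\lambda=\operatorname{diag}(\lambda,\lambda^{-1})$. We have $r^{4n}=1$ and $r^nt_\lambda r^{-n}=t_\lambda^{-1}$. So the formula $\sigma_\lambda(x_a)=r^at_\lambda r^{-a}$, $a\in\Z$, defines a homomorphism $\sigma_\lambda\colon F_n\to\SL_2(\R)$. For any integers $a_0,\dots,a_\ell$ with differences $j_i=a_i-a_{i-1}$,
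\begin{equation}\label{eq:tel}
r^{-a_0}\,\sigma_\lambda(x_{a_0}\cdots x_{a_{\ell-1}})\,r^{a_\ell}=(t_\lambda r^{j_1})\cdots(t_\lambda r^{j_\ell}).
\end{equation}

Set $\lambda_0=\cot\theta$ and $M_j=t_{\lambda_0}r^j$ for $|j|<n$. Let $\Sigma\subset\R^2$ be the sector of arguments $[-\theta,\theta]$. The sector $r^j\Sigma$ has arguments $[(2j-1)\theta,(2j+1)\theta]$. It lies in the sector of arguments $[-\frac\pi2+\theta,\frac\pi2-\theta]$, which $t_{\lambda_0}$ maps onto $\Sigma$. So in the basis $(\cos\theta,\pm\sin\theta)$, the matrix $M_j$ is positive when $|j|<n-1$. Each of $M_{n-1}$ and $M_{1-n}$ preserves one boundary ray of $\Sigma$ and sends the other into the interior. Hence one of them is upper triangular and the other lower triangular, each with three positive entries. It follows that a product of matrices $M_j$ is positive unless all its indices equal $n-1$ or all equal $1-n$. Let $\mathcal P$ be the finite set of positive products of $2n$ of the $M_j$.

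\emph{Words in free factors.} Call a sequence of integers $a_0,a_1,\dots$ \emph{admissible} if its differences satisfy $|j_i|<n$, and no $2n$ consecutive differences all equal $n-1$ or all equal $1-n$.

Let $w\neq1$ be a cyclically reduced element of a proper free factor. Since $www\cdots$ is reduced, we can write it as $x_{a_0}x_{a_1}\cdots$ with all $|j_i|<n$. This sequence is admissible. Indeed, suppose that $2n$ consecutive differences equal $\pm(n-1)$, with a fixed sign. As $n$ is even, $n-1$ is prime to $2n$, so $x_ax_{a\pm(n-1)}$ is a subword for every residue $a$ modulo $2n$. Then $\Wh(w)$ contains all the edges $\{x_{a+n},x_{a+n\mp1}\}$. These form a cycle through all the vertices, contrary to Lemma \ref{lem:wh}.

\emph{The set $\mathcal U$.} As $S$ is non-compact, $\fs$ contains a copy of $\mathfrak{sl}_2(\R)$. Since $S\subset\GL(\fs)$, it integrates to a non-trivial homomorphism $f\colon\SL_2(\R)\to S$. Let $e$ be the multiplicity of the highest weight of $\SL_2(\R)$ on $\fs$, and let $\tau$ be the representation of $S$ on $V=\bigwedge^e\fs$. The highest weight of $\tau\circ f$ is positive and has multiplicity one. Apply Lemma \ref{lem:cone} to $\tau\circ f$ and $\mathcal P$ to obtain $L$ and $W$, and put $\ell=2nL$.

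Let $\mathcal U$ be the set of $\rho\in\Hom(F_n,S)$ such that
\begin{equation}\label{eq:U}
\tau\bigl(f(r)^{-a_0}\,\rho(x_{a_0}\cdots x_{a_{\ell-1}})\,f(r)^{a_\ell}\bigr)\in W
\qquad\text{for all admissible }a_0,\dots,a_\ell.
\end{equation}
Only the residues of the $a_i$ modulo $4n$ matter, so these are finitely many conditions and $\mathcal U$ is open. For $\lambda=\lambda_0$ and an admissible sequence, the right side of (\ref{eq:tel}) is a product of $L$ elements of $\mathcal P$. Hence $f\circ\sigma_{\lambda_0}\in\mathcal U$.

\emph{Proof of (\ref{it:disc}).} Let $\rho\in\mathcal U$, and let $w$ be as above, of length $|w|$. Cut the word $w^{p\ell}$ into $p|w|$ blocks of length $\ell$, and multiply the corresponding operators in (\ref{eq:U}). The intermediate powers of $f(r)$ cancel, and the two outer ones range over a finite set. So Lemma \ref{lem:cone} gives $\|\tau\rho(w)^{p\ell}\|\ge c'2^p$ for all $p$, with $c'>0$. Thus $\tau\rho(w)$ has spectral radius at least $2^{1/\ell}$. By conjugation, the same holds for every non-trivial element of every proper free factor. The elements of $S$ whose spectral radius on $V$ is less than $2^{1/\ell}$ form a neighbourhood of $1$, so the image of each proper free factor is discrete.

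\emph{Proof of (\ref{it:ker}).} The trace of $t_\lambda r^{n-1}$ is $(\lambda+\lambda^{-1})\sin2\theta$. It equals $2$ at $\lambda_0>1$ and is strictly increasing there. So for large $q$ there is $\lambda$ slightly below $\lambda_0$ such that the trace is $2\cos(2\pi/q)$ and $\rho_1=f\circ\sigma_\lambda$ still lies in $\mathcal U$. Then $(t_\lambda r^{n-1})^q=1$. By (\ref{eq:tel}), $\sigma_\lambda$ kills the word $x_0x_{n-1}x_{2(n-1)}\cdots$ of length $4nq$. This word is reduced, so $\rho_1$ is not injective.
\end{proof}

\section{Examples}

\begin{itemize}
\item A connected compact simple Lie group satisfies $\dim G\le4\rank(G)^2$. So Theorem \ref{thm:main} gives $m(G)\le80\rank(G)^4$, compared with $10^5\rank(G)^{10}$ in \cite{CV26}.
\item Since $m(\R^d)=2d$ \cite{CV24}, no bound in Theorem \ref{thm:main}(\ref{it:am}) can be better than linear in the dimension.
\item None of the three conditions of Theorem \ref{thm:criterion} can be dropped. The proper closed subgroups $\SO(3)<\SO(3)\ltimes\R^3$, $\SL_2(\Z)<\SL_2(\R)$ and $\Z<\R$ fail only the first, the second and the third condition respectively.
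\end{itemize}

\end{document}
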